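# Multipartite low-rank quantum state preparation at nearly linear cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cost of encoding data in a quantum state depends on the entanglement of the state. The low-rank algorithm of Araujo, Blank, Araújo and da Silva has a CNOT count linear in the Schmidt rank $k$, but it exploits one bipartition and is exponential in the size of the larger part. For a sum of $k$ product states of $n$ qubits, the known general methods cost $O(nk^2)$ gates, or $O(nk)$ times the one-norm of the coefficients. This work gives circuits with $nk$ gates, up to a factor polylogarithmic in $n$, $k$, the inverse error and the norm of the coefficients. This is optimal up to logarithmic factors. The bound extends to any partition of the qubits and to sparse Schmidt vectors. All these cases follow from one theorem: a matrix product state can be prepared at a cost nearly linear in the number of nonzero entries of its tensors, without being brought to canonical form.

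## I. Introduction

Many quantum algorithms begin by loading a classical vector into the amplitudes of $n$ qubits. For a general vector this takes $\Theta(2^n)$ controlled-NOT (CNOT) gates [2], which can cancel the advantage of the algorithm. It is therefore important to know which states are cheaper.

Araujo *et al.* [1], building on [2], [3], related the cost to entanglement. Their low-rank state preparation (LRSP) algorithm treats a state of Schmidt rank $k$ between registers of $n_A\le n_B$ qubits with $O(2^{m+n_B})$ CNOTs, where $m=\lceil\log_2k\rceil$. Later work reduced the constants of circuits based on the Schmidt decomposition [4], [5]. Other methods address sparse states and isometries [6], [7] and matrix product states (MPS) [8], including those with block sparsity that survives in the canonical form [9].

The multipartite counterpart of $m$ is the Schmidt measure [10], the logarithm of the least number $k$ of product states whose span contains the state. Such a state of $n$ qubits has a description with $O(nk)$ numbers. To our knowledge, no general circuit construction approaches this size:

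- The LRSP bound is $O(k2^{n/2})$.
- Sequential preparation [8] needs a canonical MPS. Orthogonalization makes the tensors dense, and the cost is $O(nk^2)$.
- A linear combination of unitaries [11], [12] costs $O(nk\|c\|_1)$ after amplitude amplification, where $c$ is the coefficient vector. Here $\|c\|_1=\sqrt k$ for orthogonal terms of equal weight, and it can be exponentially large when terms cancel.

The main goal of this article is to obtain a cost nearly linear in the size of the description, for any number of parts. The circuits are approximate and use ancillas. Their cost depends only polylogarithmically on the inverse error and on $\|c\|$.

The construction draws on several known ideas. The Grover–Rudolph method [13] needs accurate marginal probabilities, which here are quadratic forms in $k$ variables. We estimate them within a constant factor by Gaussian sketches [14], a device also used for tensor trains [15]. Sinclair and Jerrum [16] showed that a random walk on the tree of prefixes corrects such estimates. Related quantum constructions appear in [17], [18]. We quantize a walk of this kind following [19], [20] and analyze it with a weak Poincaré inequality [21].

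These ideas alone would read the whole description at every step of the walk. We avoid this by inserting identity gates so that the walk has an exact circuit of nearly linear size. That step is inspired by the oblivious simulation of Turing machines [22] and by the scheduling of subroutines in [23].

The remainder of the paper has four sections. Section II states the results and constructs the estimates. Section III converts the estimates into a circuit. Section IV gives applications, a version with few ancillas and a lower bound. Section V concludes.

## II. Multipartite Low-Rank State Preparation Algorithm

Circuits consist of CNOTs and arbitrary one-qubit gates, with no connectivity restriction, measurements or memory oracles. A circuit $U$ prepares $|\psi\rangle$ with *fidelity loss* $\varepsilon$ if

$$|\langle\psi,0\cdots0|U|0\cdots0\rangle|^2\ge1-\varepsilon .$$

Throughout, $n\ge2$ and $0<\varepsilon\le1/2$.

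Divide the qubits into registers of sizes $n_1,\dots,n_q$, and consider a unit vector

$$|\psi\rangle=\sum_{i=1}^kc_i\,|\phi_{i1}\rangle\otimes\cdots\otimes|\phi_{iq}\rangle .\tag{1}$$

The factors are unit vectors, and no orthogonality is assumed. Let $z_{ir}$ be the number of nonzero amplitudes of $|\phi_{ir}\rangle$.

**Theorem 1 (Multipartite Low-Rank State Preparation).** *Let $S=\sum_{i,r}\min\{2^{n_r+1},\,n_rz_{ir}\}$. The state (1) can be prepared with fidelity loss $\varepsilon$ by a circuit with*

$$O\!\left(S\log^9\frac{S(1+\|c\|_2)}{\varepsilon}\right)$$

*gates. In particular, with $m=\lceil\log_2k\rceil$ and with $\tilde O$ hiding powers of this logarithm:*

| condition | CNOT count |
|---|---|
| any partition | $\tilde O\big(2^m\sum_r2^{n_r}\big)$ |
| one qubit per register | $\tilde O(2^mn)$ |
| Schmidt decomposition whose vectors have $z$ nonzero entries in total | $\tilde O(nz)$ |

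We derive it from a more general statement. Suppose that the amplitudes of a unit vector are

$$\psi(x)=A_1^{x_1}A_2^{x_2}\cdots A_n^{x_n},\qquad A_j^{x_j}\in\mathbb C^{D_{j-1}\times D_j},\quad D_0=D_n=1.\tag{2}$$

Let $\kappa\ge2$ bound the norms of all segments of this product:

$$\sum_{x_i,\dots,x_j}\big\|A_i^{x_i}\cdots A_j^{x_j}\big\|_F^2\le\kappa^2\qquad(1\le i\le j\le n).\tag{3}$$

**Theorem 2.** *Suppose that the matrices in (2) have at most $S$ nonzero entries in total. Then $|\psi\rangle$ can be prepared with fidelity loss $\varepsilon$ using $O(S\log^9(S\kappa/\varepsilon))$ gates and $O(S\log^5(S\kappa/\varepsilon))$ ancillas. A classical algorithm finds such a circuit with probability at least $1-\varepsilon$, using $\mathrm{poly}(S,\log(\kappa/\varepsilon))$ arithmetic operations and Gaussian samples.*

*Proof of Theorem 1 from Theorem 2.* Order the qubits register by register. For a factor $\phi$, let $\phi_u$ be the subvector of amplitudes whose index begins with $u$. Use the prefixes with $\phi_u\ne0$ as bond indices. Give the transition from $u$ to $ux$ the entry $\|\phi_{ux}\|/\|\phi_u\|$. At the last qubit of the register, use the entry $\phi(ux)/\|\phi_u\|$ and lead to a single bond index.

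This represents $\phi_{ir}$ with at most $\min\{2^{n_r+1},n_rz_{ir}\}$ entries. Concatenate the registers and take the direct sum over $i$. Absorb $c_i$ in the first matrix and sum the terms in the last.

From an interior bond index, each string determines at most one path. The squared moduli of these paths, over the strings of a fixed length, sum to one. The left side of (3) is therefore $D_{i-1}\le S$ if $i>1$. It is $\|c\|_2^2$ if $i=1$ and $j<n$, and it is $1$ for the whole product. Hence $\kappa=\max\{2,\sqrt S,\|c\|_2\}$ satisfies (3). ∎

For two registers with dense factors, Theorem 1 reproduces the LRSP bound up to logarithms, and LRSP remains the better method. The gain comes with more registers or sparse factors. Table I compares the methods for one qubit per register.

**Table I.** Preparing a sum of $k$ product states of $n$ qubits.

| Method | CNOT count | Ancillas | Exact |
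|---|---|---|---|
| LRSP [1] | $O(k2^{n/2})$ | none | yes |
| Sequential MPS [8], [3] | $O(nk^2)$ | $O(\log k)$ | yes |
| Linear combination [11] | $O(nk\lVert c\rVert_1)$ | $O(\log k)$ | yes |
| Theorem 1 | $\tilde O(nk)$ | $\tilde O(nk)$ | no |
| Proposition 3 | $\tilde O(n^2k)$ | $\tilde O(n)$ | no |
| Lower bound, $k\le2^{\lfloor n/2\rfloor}$ (Proposition 4) | $\Omega(nk/\log(nk))-n$ | any | no |

### A. Low-Rank Approximation of the Marginals

We now begin the proof of Theorem 2. Delete, from left to right, every bond index whose column vanishes in both $A_j^0$ and $A_j^1$. This preserves (2) and (3), and gives $n\le\sum_{j\ge1}D_j\le S$.

For a prefix $u\in\{0,1\}^j$, let $u^-$ be $u$ without its last bit, and put $\lambda(u)=A_1^{u_1}\cdots A_j^{u_j}$. Let $X_j$ be the matrix with rows $\lambda(u)$. Let $Y_j$ be the matrix with columns $A_{j+1}^{x_{j+1}}\cdots A_n^{x_n}$, with $Y_n=1$. The probability of the prefix $u$ is

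$$p(u)=\|\lambda(u)Y_j\|^2 .$$

**Lemma 1.** *Let $0<\delta\le1/2$ and $\Lambda=\log_2(S\kappa/\delta)$. There are amplitudes $\alpha(u)$, with weights $w(u)=\alpha(u)^2$, and a prefix-closed set $\mathcal G$ containing the empty prefix, with the following properties.*

*(a) $\alpha(\emptyset)=1$ and $\alpha(u)=2^{-e(u)}\alpha(u^-)$, where $e(u)$ is an integer with $0\le e(u)=O(n+\Lambda)$.*

*(b) $p(u)\le w(u)\le64p(u)$ for $u\in\mathcal G$, and $\sum_{u\notin\mathcal G}(p(u)+w(u))\le\delta$.*

*(c) A Boolean circuit of size $O(S\Lambda^3)$ computes the numbers $e(x_1\cdots x_j)$ in $n$ stages. Stage $j$ reads only $x_j$ and the results of earlier stages.*

*(d) A further $O(\Lambda^4)$ gates compute $O(\Lambda)$-bit angles $\varphi_1(x),\varphi_2(x)$ such that $\beta=e^{\mathrm i\varphi_2}\cos\varphi_1$ satisfies*

$$\Big\|\sum_{x\in\{0,1\}^n}\alpha(x)\beta(x)|x\rangle-|\psi\rangle\Big\|\le4\sqrt\delta .$$

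The idea is to replace the Gram matrix $Y_jY_j^\dagger$ by a random matrix of rank $O(\Lambda)$. This removes the quadratic dependence on the bond dimension.

*Proof.* Let $\theta$ be the largest power of two not exceeding $\delta/(10^4n)$.

*Sketching.* Let $G_j$ have $2^{n-j}$ rows and $s$ columns, with independent complex Gaussian entries of variance $1/s$. Put $Z_j=Y_jG_j$ and $\zeta(u)=\|\lambda(u)Z_j\|$. The columns of $Z_j$ are independent Gaussian vectors with covariance $Y_jY_j^\dagger/s$. They can be sampled with polynomially many operations, because

$$Y_{j-1}Y_{j-1}^\dagger=\sum_xA_j^x\,Y_jY_j^\dagger\,A_j^{x\dagger}.$$

If $p(u)>0$, then $\zeta(u)^2=p(u)\gamma_u$, where $\gamma_u$ is the mean of $s$ independent unit exponential variables. If $p(u)=0$, set $\gamma_u=1$. The Chernoff bound gives $\Pr(\gamma_u\notin[1/2,2])\le2e^{-s/6}$. Since $\mathbb E(1+2\gamma_u)^2\le13$, the Cauchy–Schwarz inequality gives

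$$\mathbb E\sum_{u:\,\gamma_u\notin[1/2,2]}p(u)(1+2\gamma_u)\le6n\,e^{-s/12}.$$

Also $\mathbb E\sum_j\|Z_j\|_F^2\le n\kappa^2$. Take $s=\lceil12\ln(6n/\theta^2)\rceil=O(\Lambda)$. By Markov's inequality, with probability at least $1-2\theta$,

$$\sum_{u:\,\gamma_u\notin[1/2,2]}p(u)(1+2\gamma_u)\le\theta,\qquad\|Z_j\|_F\le\kappa\sqrt{n/\theta}\quad\text{for all }j.\tag{4}$$

Fix such matrices. This is the only random choice in the construction.

*Rounding.* Round the entries of $A_j^x$ and $Z_j$ to $b$ binary places, keeping zeros. Store an approximation $\hat\lambda(u)$ as a vector of $O(b)$-bit complex integers with one common binary exponent. Starting from $\hat\lambda(\emptyset)=1$, multiply by the rounded matrix and truncate to $b$ bits relative to the largest entry. For any $0<\eta<1$, a choice $b=O(\log(S\kappa/\eta))$ ensures $\|\hat Z_j-Z_j\|_F\le\eta$ and

$$\|\Delta(u)\|\le\eta\|\hat\lambda(u^-)\|,\qquad\Delta(u):=\hat\lambda(u)-\hat\lambda(u^-)A_j^{u_j}.$$

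The total error telescopes:

$$\hat\lambda(u)-\lambda(u)=\sum_{i\le j}\Delta(u_1\cdots u_i)\,A_{i+1}^{u_{i+1}}\cdots A_j^{u_j}.$$

By (3), $\|\hat X_j-X_j\|_F\le\sqrt2\,\eta\kappa\sum_{i\le j}\|\hat X_{i-1}\|_F$. If $\eta\le1/(4n\kappa)$, induction on $j$ yields

$$\|\hat X_j\|_F\le2\kappa,\qquad\|\hat X_j-X_j\|_F\le3n\eta\kappa^2.\tag{5}$$

By (4) and (5), we can choose $1/\eta$ polynomial in $n\kappa/\theta$ so that $\|\hat X_j\hat Z_j-X_jZ_j\|_F^2\le\theta/(4n)$ for all $j$, and $3n\eta\kappa^2\le\sqrt\delta$. Then $b=O(\Lambda)$.

For nonempty $u$ define $\rho(u)=\max\{\|\hat\lambda(u)\hat Z_j\|,\,2^{-n}\theta\}$. There are fewer than $2^{n+1}$ prefixes, so

$$\sum_u(\rho(u)-\zeta(u))^2\le2\big(\theta/4+2^{n+1}4^{-n}\theta^2\big)\le\theta.\tag{6}$$

*Weights.* Call a nonempty $u$ *faulty* if $\rho(u)\notin[\tfrac12\sqrt{p(u)},\,2\sqrt{p(u)}]$. If $u$ is faulty and $\gamma_u\in[1/2,2]$, then $\sqrt p\le5|\rho-\zeta|$ and $\rho\le9|\rho-\zeta|$, so $p+\rho^2\le106(\rho-\zeta)^2$. For the other faulty prefixes use $p+\rho^2\le p(1+2\gamma_u)+2(\rho-\zeta)^2$. Equations (4) and (6) give

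$$\sum_{u\text{ faulty}}\big(p(u)+\rho(u)^2\big)\le107\,\theta.\tag{7}$$

Let $\mathcal G$ consist of the strings with no faulty prefix, the string itself included. Set $\alpha(\emptyset)=1$. Let $\alpha(u)$ be the smaller of $\alpha(u^-)$ and the least power of two that is at least $2\rho(u)$. Part (a) follows, and $w(u)\le16\rho(u)^2$.

For $u\in\mathcal G$, both candidates for $\alpha(u)$ are at least $\sqrt{p(u)}$, by induction and $p(u)\le p(u^-)$. Also $w(u)\le64p(u)$ whenever $u$ is not faulty. The extensions of a faulty $u$ have at most $n$ lengths, each with total probability $p(u)$. Thus (7) gives $\sum_{u\notin\mathcal G}p(u)\le107n\theta$, and

$$\sum_{u\notin\mathcal G}\big(p(u)+w(u)\big)\le107\,\theta\,(n+64n+16)\le\delta .$$

This proves (b).

*Circuit size.* The circuit performs $O(S+s\sum_jD_j)=O(S\Lambda)$ arithmetic operations on $O(\Lambda)$-bit integers, each with $O(\Lambda^2)$ gates. The exponents have magnitude $O(nb)$, and $\alpha(u)$ can be read from $\rho(u)^2$ and $\alpha(u^-)$. This proves (c).

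*Angles.* Project $\hat\lambda(x)$ onto the complex disk of radius $\alpha(x)$. For $x\in\mathcal G$ the disk contains $\psi(x)$, so the projection does not increase the error. By (5), these strings contribute at most $\sqrt\delta$ in norm. By (b), the remaining strings contribute at most $\sqrt{2\delta}$.

Compute angles for which $\beta(x)$ is within $\sqrt\delta/9$ of the projected value divided by $\alpha(x)$. Bisection and Taylor series do this with $O(\Lambda^4)$ gates. Since $\sum_xw(x)\le65$, the additional error is at most $\sqrt\delta$. This proves (d). ∎

## III. Bounded-Error Quantum Walk Algorithm

The weights of Lemma 1 cannot be used directly as branching probabilities, because the normalization errors would accumulate over $n$ qubits. We first describe a sequence of non-unitary gates that produces the amplitudes $\alpha(x)$. A quantum walk then reproduces its output.

**Definition 1.** A *weighted program* starts from $|0\cdots0\rangle$ and has $n$ stages. Stage $j$ first applies the branching gate $B=(|0\rangle+|1\rangle)\langle0|$ to qubit $j$. It continues with gates of two kinds:

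- permutations of basis states that leave qubits $1,\dots,n$ unchanged;
- diagonal gates with entries in $(0,1]$.

Together these multiply the amplitude of each branch $u\in\{0,1\}^j$ by $\alpha(u)/\alpha(u^-)$.

The output is $|\alpha\rangle=\sum_x\alpha(x)|z(x)\rangle$, where $z(x)$ consists of $x$ and the work bits.

Place the program on a ring with positions $0,\dots,N-1$. Position $0$ holds a *wall*. Positions $1,\dots,N-1$ hold the gates $g_t$ in order, with identities inserted anywhere. We require the first $\ell$ and the last $\ell$ of these gates to be identities, for some $\ell\ge N/12$.

The walk acts on the position, a direction qubit with states $\rightarrow,\leftarrow$, and the qubits of the program. Let $\Pi_t$ project onto the graph of $g_t$, that is, onto the vectors $|{\rightarrow}\rangle|v\rangle+|{\leftarrow}\rangle g_t|v\rangle$. For the wall put $\Pi_0=I$. The *coin* at position $t$ is the unitary

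$$C_t=\sigma_x(2\Pi_t-I),$$

where $\sigma_x$ reverses the direction. An identity gate has the identity coin. One step $W$ applies the coin at the current position and then moves one position in the current direction.

Reversing the direction and then moving exchanges $|t,\leftarrow\rangle$ and $|t+1,\rightarrow\rangle$. Put

$$|\bar t\,\rangle=\frac{|t,\leftarrow\rangle+|t+1,\rightarrow\rangle}{\sqrt2},\qquad Q=\sum_t|\bar t\,\rangle\langle\bar t\,|\otimes I,\qquad\Pi=\sum_t|t\rangle\langle t|\otimes\Pi_t .$$

Then $W=(2Q-I)(2\Pi-I)$. Finally, define

$$|\mathrm{in}\rangle=\frac1{\sqrt\ell}\sum_{t<\ell}|\bar t\,\rangle,\qquad|\mathrm{out}\rangle=\frac1{\sqrt\ell}\sum_{t\ge N-\ell}|\bar t\,\rangle .$$

**Lemma 2.** *There are $\mu\in[1/1548,1]$, an integer $K=O(N\log(2/\delta))$ and an explicit probability distribution $(\pi_i)_{|i|\le K}$ such that*

$$\Big\|\langle\mathrm{out}|\sum_i\pi_iW^i\,|\mathrm{in}\rangle|0\cdots0\rangle-\mu|\alpha\rangle\Big\|\le8\sqrt\delta .$$

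The proof does not require a spectral gap. This matters because the weights outside $\mathcal G$ are controlled only in total.

*Proof.* *The tree.* After $t$ gates, each string $u$ of branching choices made so far determines a basis state $z(v)$ and an amplitude $\alpha(v)>0$, where $v=(t,u)$. These vertices form a rooted tree with layers $t=0,\dots,N-1$. Put $w(v)=\alpha(v)^2$. Weights never increase from parent to child, and

$$w(u)\le w(t,u)\le w(u^-)\qquad(u\ne\emptyset).\tag{8}$$

A *family* is a non-leaf vertex together with its children. The root and each leaf also form singleton families, which correspond to the wall. Every vertex lies in exactly two families.

For a function $f$ on the tree, let $f_F$ be its $w$-weighted mean on the family $F$. Define

$$(Mf)(v)=\frac12\sum_{F\ni v}f_F,\qquad Jf=\sum_{v=(t,u)}f(v)\,\alpha(v)\,|\bar t\,\rangle|z(v)\rangle .$$

The map $J$ is an isometry for the inner product with weights $w$.

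Each $g_t$ sends distinct basis states to vectors with disjoint supports. Its graph therefore has a basis $|{\rightarrow}\rangle|z\rangle+|{\leftarrow}\rangle g_t|z\rangle$ with disjoint supports. For $z=z(v)$ with $v$ in layer $t-1$, the basis vector is proportional to

$$\alpha(v)|{\rightarrow}\rangle|z(v)\rangle+\sum_{v'\text{ child of }v}\alpha(v')|{\leftarrow}\rangle|z(v')\rangle .$$

Thus $\Pi$ replaces $f$ by its mean on each family, and $Q$ averages the two values obtained at each vertex. In symbols, $Q\Pi J=JM$.

It follows that $M=J^\dagger\Pi J$ is self-adjoint with $0\le M\le I$. By its definition, $M$ fixes constants and preserves the range $[0,1]$. For real $f$, its Dirichlet form is

$$\mathcal E(f)=\langle f,(I-M)f\rangle=\frac12\sum_F\sum_{v\in F}w(v)\big(f(v)-f_F\big)^2 .$$

For a non-root vertex $v$, let $\nabla f(v)$ be $f(v)$ minus the value at its parent. A parent has at most two children, neither heavier than itself. The inequality $(y-y')^2\le2(y-f_F)^2+2(y'-f_F)^2$ therefore gives

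$$\sum_vw(v)\,(\nabla f(v))^2\le8\,\mathcal E(f).\tag{9}$$

*Convergence.* Call $(t,u)$ *regular* if $u=\emptyset$ or $u^-\in\mathcal G$. Ancestors of regular vertices are regular. By (8) and Lemma 1(b), the other vertices have total weight at most $2\delta$ in each layer.

Let $v=(t,u)$ be regular. In any one layer, its regular descendants (counting $v$ itself) have total weight at most $128\,w(v)$. This is clear if no branching gate intervenes. Otherwise each such descendant has a label $y$ with $y^-\in\mathcal G$ extending $u$. If one exists, then $u\in\mathcal G$, and their total weight is at most

$$\sum_y64\,p(y^-)\le128\,p(u)\le128\,w(v).$$

Taking $v$ to be the root shows that the weight $w_{\rm tot}$ of the tree is at most $129N$.

Let $V(f)=\min_{y\in\mathbb R}\sum_vw(v)(f(v)-y)^2$, and suppose $0\le f\le1$. Take $y=f(\mathrm{root})$. Apply Cauchy–Schwarz along the path to each regular vertex, and exchange the order of summation. With (9), this gives

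$$V(f)\le128N^2\sum_{v\text{ regular}}w(v)(\nabla f(v))^2+2\delta N\le1024N^2\,\mathcal E(f)+2\delta N .$$

The operator $M$ preserves the weighted mean, and $M^2\le M$. Hence $V(Mf)\le V(f)-\mathcal E(f)$, and

$$V(Mf)-2\delta N\le\Big(1-\frac1{1024N^2}\Big)\big(V(f)-2\delta N\big).$$

Let $f_0$ indicate the first $\ell$ layers, each of which is one vertex of weight $1$. Its mean is $\mu=\ell/w_{\rm tot}\in[1/1548,1]$, and $V(f_0)\le N$. For $L=\lceil1024N^2\ln(1/\delta)\rceil$ we obtain $V(M^Lf_0)\le3\delta N$.

Now $Jf_0=\sqrt\ell\,|\mathrm{in}\rangle|0\cdots0\rangle$ and $\langle\mathrm{out}|J\mathbf 1=\sqrt\ell\,|\alpha\rangle$. Therefore

$$\big\|\langle\mathrm{out}|(Q\Pi)^L|\mathrm{in}\rangle|0\cdots0\rangle-\mu|\alpha\rangle\big\|\le\sqrt{3\delta N/\ell}\le6\sqrt\delta.\tag{10}$$

*Fast-forwarding.* This step follows [20]. On the range of $Q$ we have $Q\Pi=(2I+W+W^{-1})/4$, and so

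$$(Q\Pi)^L=\sum_{|i|\le L}4^{-L}\binom{2L}{L+i}W^i$$

there. By Hoeffding's inequality, the coefficients with $|i|>K$ sum to at most $2e^{-K^2/L}$. Take $K=\lceil\sqrt{L\ln(2/\delta)}\rceil$, discard those coefficients and renormalize. The operator changes by at most $2\delta$, and (10) completes the proof. ∎

### A. Circuits for the Walk

A single step of $W$ involves every gate of the program, so implementing the steps separately has quadratic cost. Suitably placed identities remove this cost.

**Definition 2.** The *padded word* of $T=2^h$ coins is defined recursively. A block of level $0$ is $I\,C\,I$, for one coin $C$. A block of level $d\ge1$ consists of four *segments*: $2^d$ identities, two blocks of level $d-1$, and $2^d$ identities. The padded word is the block of level $h$ that contains the given coins in order.

A block of level $d$ has length $N_d=(2d+3)2^d$.

**Lemma 3.** *Consider $T=2^h\ge2$ coins of at most $a$ types, each acting on the direction qubit and on at most three data qubits. Let $W$ be the walk on the ring formed by their padded word. For every $0\le\tau\le T$, the controlled operator $W^\tau$ has an exact circuit with $O(Th(h^2+a))$ gates and $O(T(h^2+a))$ ancillas. The ancillas are returned to zero.*

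A walker that leaves a block meets only identities for many steps. The circuit can therefore keep the description of one block loaded, and transfer the walker to the next block afterwards.

*Proof.* *Decoupling the segments.* Let $W_{\rm b}$ be the walk on the ring formed by one block of level $d\ge1$. Let $W_1,\dots,W_4$ be the walks on its segments, each closed into its own ring. We claim that

$$W_{\rm b}^\tau=R_\tau\,(W_1^\tau\oplus W_2^\tau\oplus W_3^\tau\oplus W_4^\tau)\qquad(\tau\le2^{d-1}),\tag{11}$$

where $R_\tau$ is the following permutation. A right-mover in the first $\tau$ positions of a segment goes to the same offset in the next segment. A left-mover in the last $\tau$ positions goes to the same distance from the end of the preceding segment. Segments are ordered cyclically, and all other states are fixed.

To prove (11), expand both evolutions as sums over paths. Every segment begins and ends with at least $\tau$ identity coins. A path that crosses no segment end has the same operator in both expansions. It cannot finish as a right-mover at an offset $o<\tau$, because tracing it back through identity coins would show a crossing at step $\tau-o\ge1$. The same holds for left-movers, so $R_\tau$ fixes its endpoint.

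Now suppose a path first crosses a segment end at step $i$, moving right. In both expansions it then meets only identities, and it finishes moving right at offset $\tau-i$. The two versions differ only in the segment number, which $R_\tau$ corrects. Crossings to the left are symmetric. This proves (11).

*Descriptions.* A block of level $d$ touches at most $3\cdot2^d$ data qubits. We keep them among the first $2^{d+2}$ data wires. At level $0$, the description of a block is its coin type in one-hot encoding, and the coin acts on the first wires.

At level $d\ge1$, the description has two parts for each child block. The first is the setting of a switching network that moves the child's qubits to the first $2^{d+1}$ wires, in the required order. The second is the description of the child.

A fixed network with $O(r\log r)$ controlled swaps realizes every permutation of $r$ wires when $r$ is a power of two [24]. The description length thus satisfies $P_0=a$ and $P_d=2P_{d-1}+O(d2^d)$. Hence $P_d=O(2^d(d^2+a))$.

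*Recursion.* For $\tau\le2^d$ we construct a circuit $U_{d,\tau}$ that does not depend on the block. It reads a description register and an enable bit. It applies $W_{\rm b}^\tau$ for the described block if the bit is $1$, and the identity otherwise. At level $0$ this takes $O(a)$ gates.

At level $d\ge1$, write $\tau=\tau_1+\tau_2$ with $\tau_1,\tau_2\le2^{d-1}$. For each $\tau_i$ do the following.

1. Convert the position reversibly into a segment number and an offset.
2. If the circuit is enabled and the segment is a child block, set the child's enable bit. Under the same condition, copy its switch settings and description into zeroed registers.
3. Apply the switching network. Call $U_{d-1,\tau_i}$ once, with the offset as position. Undo the network.
4. Undo step 2.
5. If the circuit is enabled and the segment consists of identities, add $\pm\tau_i$ to the offset modulo $2^d$, according to the direction.
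6. Convert back to a position and, if enabled, apply $R_{\tau_i}$.

Step 3 does not change the segment number, so step 4 erases the copies exactly, also in superposition. By (11), the six steps apply $W_{\rm b}^{\tau_i}$.

The position arithmetic takes $\mathrm{poly}(d)$ gates. The gate count therefore satisfies $\Gamma_d=2\Gamma_{d-1}+O(2^d(d^2+a))$, which gives $\Gamma_h=O(Th(h^2+a))$. The registers of all levels hold $O(T(h^2+a))$ qubits. The top description is written and erased with NOT gates, and the top enable bit is the control. ∎

### B. The Complete Circuit

*Proof of Theorem 2.* Apply Lemma 1 with $\delta$ a sufficiently small constant multiple of $\varepsilon$. Implement its Boolean circuit with NOT, CNOT and Toffoli gates that write to fresh qubits. Begin stage $j$ with $B$. End it by applying $\mathrm{diag}(1,2^{-2^i})$ to the $i$th binary digit of $e(u)$, for every $i\ge0$. This is a weighted program with $O(S\Lambda^3)$ gates of $O(\Lambda)$ types.

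Let $T=2^h\ge8$ be the least power of two that is at least twice the number of gates. Form a sequence of $T$ coins that begins with the wall, contains the program within its middle half, and has identities elsewhere. Pad it as in Definition 2, and number the ring from the wall.

The ring has length $N=(2h+3)2^h$. The first and last blocks of level $h-2$ supply at least $\ell=(2h-3)2^{h-2}\ge N/12$ consecutive identities after and before the wall, respectively. Lemma 2 therefore applies, with $T=O(S\Lambda^3)$, $h=O(\Lambda)$ and $K=O(T\Lambda^2)$. The circuit has four phases.

*Phase 1.* Prepare $|\mathrm{in}\rangle$ and an index state $\sum_i\sqrt{\pi_i}\,|i+K\rangle$. General state preparation [2] does this with $O(K+N)$ gates.

*Phase 2.* Apply $W^{-K}$, followed by $W^{2^j}$ controlled on the $j$th bit of the index, for every $j$. Then invert the preparation of the index state and a preparation of $|\mathrm{out}\rangle$. This uses the circuit of Lemma 3 or its inverse $O(K/T+\log K)=O(\Lambda^2)$ times. The cost is $O(S\Lambda^8)$.

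*Phase 3.* Compute the angles of Lemma 1(d). Use them to rotate a flag qubit so that its $|0\rangle$ amplitude is $\beta(x)$, as in quantum rejection sampling [25]. Uncompute the angles and the work bits of $z(x)$. The cost is $O(S\Lambda^3+\Lambda^4)$.

Let $U$ denote these three phases. Projections do not increase errors, so Lemmas 1(d) and 2 give

$$\big\|\langle0\cdots0|_{\rm anc}\,U|0\cdots0\rangle-\mu|\psi\rangle\big\|\le12\sqrt\delta,\qquad\mu\ge1/1548.\tag{12}$$

*Phase 4.* Apply fixed-point amplitude amplification [26], which has the following guarantee. Let $P$ be a projector with $\|PU|0\rangle\|\ge\mu_0$. Then $O(\mu_0^{-1}\log(2/\delta))$ uses of $U$, $U^\dagger$ and phase shifts on $P$ and on $|0\rangle$ produce the normalized vector $PU|0\rangle$ with fidelity at least $1-\delta$.

Here $P$ projects onto zero ancillas, and (12) allows $\mu_0=1/2000$ for small $\delta$. Each phase shift has cost linear in the number of qubits, which is $O(S\Lambda^5)$. By (12), the final fidelity loss is $O(\delta)$, hence at most $\varepsilon$. The total gate count is $O(S\Lambda^9)$.

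The classical construction is explicit and of polynomial length. It fails only if (4) fails, which has probability at most $2\theta\le\varepsilon$. ∎

## IV. The Loading Problem for Low-Rank Data

### A. Examples

An exponential $x\mapsto e^{\omega x}$ on $\{0,\dots,2^n-1\}$ is a product state for every complex $\omega$. Theorem 1 therefore loads any nonzero sum of $k$ exponentials with $\tilde O(nk)$ gates. The frequencies need not lie on a grid.

Next, consider a linear combination of $k$ right-canonical MPS of bond dimension $D$. Its direct-sum representation has $S=O(nkD^2)$ and $\kappa=\max\{2,\sqrt{kD},\|c\|_2\}$. Theorem 2 gives $\tilde O(nkD^2)$ gates, compared with $O(nk^2D^2)$ for sequential preparation.

The dependence on $\|c\|_2$ is also controlled by the input length. Suppose a nonzero sum of $k\le2^n$ products of one-qubit vectors is specified by $b$-bit complex integers. Its norm is at least $1$, so after normalization $\|c\|_2\le2^{O(nb)}$. The cost is then $k\cdot\mathrm{poly}(n,b,\log(1/\varepsilon))$, however strongly the terms cancel.

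### B. Preparation with Few Ancillas

**Proposition 3.** *With one qubit per register, the state (1) can be prepared with fidelity loss $\varepsilon$ using $\tilde O(n^2k)$ gates and $\tilde O(n)$ ancillas.*

*Proof.* Use the weighted program without work bits, whose stage $j$ is $B$ followed by the single diagonal gate $2^{-e(x_1\cdots x_j)}$. Take $\ell=n$ and $N=4n+1$. By Lemma 2, the four phases use $\tilde O(n)$ steps of the walk.

The coin of a diagonal gate acts on the direction qubit, controlled by $e(u)$, which takes $O(n+\Lambda)$ values. It therefore suffices to compute all the $e(x_1\cdots x_j)$, and the estimate of $\psi(x)$, reversibly with $\tilde O(nk)$ gates and $\tilde O(n)$ ancillas.

The sketches and $\psi(x)$ are $\tilde O(n)$ linear forms in the partial products $c_i\prod_{r\le j}\phi_{ir}(x_r)$. Process the terms one at a time. For term $i$, compute its $n$ partial products in floating point, from constants rounded to $b$ binary places. Add its contributions to integer accumulators, and uncompute the products.

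The accumulators for length $j$ are scaled by the largest exponent among the $k$ products of that length. These maxima are found beforehand by binary search, for all $j$ at once. Each of the $O(\Lambda)$ passes counts the terms above a threshold.

Over all prefixes of one length, the rounded products have Frobenius error $O(n\sqrt k\,\kappa\,2^{-b})$. With $b=O(\Lambda)$ this bound takes the place of (5), and parts (a), (b) and (d) of Lemma 1 follow as before. ∎

### C. Lower Bound

The following counting argument is of a standard kind [27], [7]. It shows that the dependence on the rank and on the register dimensions is optimal up to logarithms.

**Proposition 4.** *Let $\mathcal I$ be a proper subset of the registers with $\sum_{r\in\mathcal I}n_r\ge\log_2k$, and put $S'=k\sum_{r\notin\mathcal I}2^{n_r}$. Some state (1) with $\|c\|_2=1$ requires $\Omega(S'/\log S')-n$ CNOTs at fidelity loss $1/100$, with any number of ancillas.*

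*Proof.* In $\mathbb C^D$, the unit vectors whose overlap with a fixed unit vector exceeds $1/2$ in modulus have measure $(3/4)^{D-1}$. A greedy choice gives at least $(4/3)^{D-1}$ vectors with pairwise overlaps at most $1/2$. Taking products over $r\notin\mathcal I$ gives an alphabet of $\nu\ge2$ product states with pairwise overlaps at most $1/2$, where $\log\nu=\Omega(S'/k)$.

Among words of length $k$ over this alphabet, a Hamming ball of radius $k/8$ has at most $2^{0.55k}\nu^{k/8}\le\nu^{3k/4}$ elements. There are therefore at least $\nu^{k/4}$ words at pairwise distance at least $k/8$.

To the word $(\chi_1,\dots,\chi_k)$ assign the state $k^{-1/2}\sum_i|i\rangle|\chi_i\rangle$, where the $|i\rangle$ are distinct basis states of the registers in $\mathcal I$. These $2^{\Omega(S')}$ states have pairwise overlaps at most $15/16$. Their trace distances thus exceed $1/3$.

A circuit with at most $G$ CNOTs has at most $n+2G$ relevant qubits. After merging, it has at most $n+4G$ one-qubit gates. Round each of them to accuracy $0.05/(n+4G)$ in a fixed net. There are $2^{O((G+n)\log(G+n))}$ rounded circuits. The output of each is within trace distance $0.1+0.05<1/6$ of its target, so different targets need different rounded circuits. Hence $(G+n)\log(G+n)=\Omega(S')$. ∎

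For one qubit per register and $k\le2^{\lfloor n/2\rfloor}$, taking $|\mathcal I|=\lfloor n/2\rfloor$ gives the last row of Table I.

## V. Conclusion

The linear dependence on the rank that LRSP attains for two registers holds, up to logarithmic factors, for any number of registers. For sums of $k$ product states, it replaces the bound $O(nk\min\{k,\|c\|_1\})$ by $\tilde O(nk)$, which is optimal up to logarithms. The same construction gives a sparse version of low-rank state preparation, a direction proposed in [1].

The improvement is asymptotic. The constants and the ninth power of the logarithm have not been optimized, no experiments were performed, and we claim no advantage on present devices.

Three questions remain open. The first is whether $\tilde O(nk)$ gates suffice for exact preparation. The second is whether that size is attainable with $\tilde O(n)$ ancillas. The third is whether the dependence on $\log\|c\|_2$ can be removed, which would extend Theorem 1 from rank to border rank.
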